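\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\bg}{\bar\gamma}
\renewcommand{\phi}{\varphi}
\newcommand{\PA}{\mathrm{PA}(\phi)}
\newcommand{\CO}{\mathrm{CO}(\phi)}
\newcommand{\LL}{\mathrm{LL}(\phi)}
\newcommand{\assumption}[2]{\par\medskip\noindent\emph{Assumption} #1:\\*[1mm]
\fbox{\begin{minipage}{0.97\linewidth}#2\end{minipage}}\par\medskip}

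\begin{document}

\title[The law of typical distances in preferential attachment networks]
{The asymptotic law of typical distances in ultrasmall preferential attachment networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}
We determine, in total variation, the asymptotic law of the distance between two random vertices
of a preferential attachment network with power-law exponent $\tau\in(2,3)$. With high probability
the distance equals an explicit function of the network size $N$ and of four growth rates, two for
each endpoint, which are read off from the local limit. The result covers fixed outdegree and, for
variable outdegree, every concave attachment rule in this range. For affine rules the fluctuations
around $4\log\log N/|\log(\tau-2)|$ are asymptotically periodic in $\log\log N$ and do not converge.
For general rules we find the correct centring, and an integral test decides whether it stays
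within bounded distance of the affine one.}
\end{quote}

{\footnotesize\noindent\emph{MSC Classification:} Primary 05C80. Secondary 60C05, 60J80, 90B15.}

\section{Introduction}

In a preferential attachment network with $N$ vertices and power-law exponent $\tau\in(2,3)$, two
random vertices of the giant component are at distance
$$\big(4+o(1)\big)\,\frac{\log\log N}{-\log(\tau-2)}.$$
The upper bound goes back to Dommers, van der Hofstad and Hooghiemstra~\cite{DHH10}. The lower bound
is the main theorem of Dereich, M\"onch and M\"orters~\cite{DMM12}. Jorritsma and
Komj\'athy~\cite{JK20} later showed that the fluctuations around the leading term are tight, for
models with fixed outdegree and for models with variable outdegree and affine attachment rule. In
\cite{JK22} they followed the distance, up to a tight error, while the network grows. Related
first-order results are known for the diameter~\cite{CGH19} and for $\tau>3$~\cite{HZ25}.
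\medskip

For the configuration model more is known. Van der Hofstad, Hooghiemstra and
Znamenski~\cite{HHZ07} identified the law of the fluctuations, see also van der Hofstad and
Komj\'athy~\cite{HK17}. Their description rests on the double-exponential growth of Galton--Watson
processes with infinite mean, due to Davies~\cite{Dav78}. To our knowledge no such law was known
for preferential attachment, and for general concave attachment rules even the centring was unknown.
\medskip

In this paper we find this law for both families of preferential attachment models treated
in~\cite{DMM12}, for all parameters with $\tau\in(2,3)$ and, for fixed outdegree, at least two edges
per vertex. We show that the distance is \emph{determined}, with high probability, by the
neighbourhoods of the two endpoints. No regularity of the attachment rule is needed beyond
concavity. We also prove that the growth rates in our formula have no atoms. The corresponding
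property is a hypothesis in~\cite{HK17} when degrees have their natural cutoff.
\medskip

Informally the picture is as follows. Call $\log(N/u)$ the \emph{height} of vertex~$u$. A vertex of
height $x$ has about $e^{\phi(x)}$ neighbours, where $\phi(x)\sim x/(\tau-1)$. Two vertices of
heights $x$ and $y$ have a common young neighbour once $\phi(x)+\phi(y)$ exceeds $\log N$. There are
about $Ne^{-y}$ vertices of height $y$, so two steps lead from height $x$ to the height $y$ which
solves $y-\phi(y)=\phi(x)$. This recursion links radius $k$ to radius $k+2$. The balls of even and
of odd radius around a vertex therefore have a growth rate each. The distance is the smallest sum
of radii for which the tops of the two balls have a common neighbour, plus two.
\medskip

Section~2 states three assumptions on a network and the results that follow from them, and outlines
the method. In Section~3 we verify the assumptions for the two families of models. Section~4
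contains the proofs of the general results.

\section{Main results}

A \emph{network model} is a sequence $(\cG_N)$ of random graphs on $[N]=\{1,\dots,N\}$ in which
$\cG_{N+1}$ arises from $\cG_N$ by adding the vertex $N+1$ and edges incident to it. We write
$u\lr v$ for adjacency and $d_N$ for the graph distance in $\cG_N$, which is infinite between
different components. The vertices $V,W$ are uniform on $[N]$ and independent of each other and of
the network. We put
$$L=\log N,\qquad h(u)=\log(N/u),\qquad M=\lfloor N/2\rfloor .$$
For $u\le n$ let $Z[u,n]$ be the number of edges between $u$ and $\{u+1,\dots,n\}$. We abbreviate
$Z(u)=Z[u,M]$ and $Z(A)=\sum_{u\in A}Z(u)$.

Throughout, $\phi\colon[0,\infty)\to[0,\infty)$ is a concave function with $\phi(0)=0$ and
$$\tfrac12<\gamma:=\lim_{x\to\infty}\frac{\phi(x)}x\le\bg:=\phi'(0+)<1 .$$
In the examples $\gamma=1/(\tau-1)$. We define
$$\psi(x)=x-\phi(x),\qquad \Phi=\psi^{-1}\circ\phi,\qquad \rho=\frac{\gamma}{1-\gamma}.$$
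The map $\Phi$ is an increasing bijection of $[0,\infty)$, with iterates $\Phi^j$, $j\in\Z$. The
basic case is $\phi(x)=\gamma x$, where $\Phi(x)=\rho x$. In that case our first assumption is
Assumption $\mathrm{PA}(\gamma)$ of~\cite{DMM12}.

\assumption{$\PA$}{There is $\kappa\ge1$ such that, for all $N$ and all distinct
$v_0,\dots,v_\ell\in[N]$,
$$\P\{v_0\lr\cdots\lr v_\ell\}\le\prod_{k=1}^\ell p(v_{k-1},v_k),\qquad\text{where }
p(u,v)=\kappa\,\frac{e^{\phi(|\log(u/v)|)}}{u\vee v}.$$}

This assumption can only give lower bounds on distances. The next one provides connections.

\assumption{$\CO$}{There are $c,C>0$ such that, for all large $N$,
\begin{itemize}
\item[(a)] for disjoint $A,B\subset[M]$,
$$\P\{d_N(A,B)>2\mid\cG_M\}\le\exp\big(-c\,(Z(A)\wedge N)(Z(B)\wedge N)/N\big);$$
\item[(b)] $\E\big(\phi(h(u))-\log(1+Z(u))\big)^+\le C$ for all $u\in[M]$.
\end{itemize}}

The last assumption concerns the local limit. By a \emph{branching tree} we mean the genealogical
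tree $\cT$ of a multitype branching process in which each particle has a height in $(0,\infty)$, a
type, and finitely many children. Let $\cT_k$ consist of generations $0,\dots,k$. For a particle of
height $x$ let $X$ be the number of its children with height in $(1,x)$.

\assumption{$\LL$}{There are a branching tree $\cT$ and $c,C>0$ such that
\begin{itemize}
\item[(a)] for each $k$, the balls of radius $k$ around $V$ and $W$, as rooted graphs marked with
heights, converge jointly in law to $\cT_k$ and $\cT'_k$, where $\cT'$ is an independent copy of $\cT$;
\item[(b)] every particle, of height $x$ say, satisfies $\E(\phi(x)-\log(1+X))^+\le C$;
\item[(c)] for $y\ge0$, every particle has a child of height greater than $y$ with probability at
least $ce^{-\psi(y)}$.
\end{itemize}}

An \emph{orbit} is a nondecreasing sequence $(\xi_k)_{k\in\Z}$ in $[0,\infty)$ with
$\xi_{k+2}=\Phi(\xi_k)$ for all $k$. It is determined by the two numbers $\xi_0,\xi_1$, and it is
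either positive or identically zero. Let $H_k$ be the largest height in $\cT_k$.

\begin{theorem}\label{thm:tree}
Suppose that Assumptions $\PA$ and $\LL$ hold. Then, almost surely, the limits
$$\xi_k=\lim_{j\to\infty}\Phi^{-j}(H_{k+2j}),\qquad k\in\Z,$$
exist and form an orbit. Moreover,
\begin{itemize}
\item[(a)] $\cT$ is infinite with positive probability, and almost surely $\xi$ is positive exactly
on this event;
\item[(b)] almost surely on this event, $\xi_k^{-1}\log\#\cT_{k+1}\to\gamma$ as $k\to\infty$;
\item[(c)] no $\xi_k$ has an atom in $(0,\infty)$.
\end{itemize}
\end{theorem}

For two orbits $\xi,\xi'$ we define, with $\min\emptyset=\infty$,
\begin{equation}\label{D}
D_L(\xi,\xi')=2+\min\big\{k+l\colon k,l\in\Z,\ \phi(\xi_k\wedge L)+\phi(\xi'_l\wedge L)>L\big\}.
\end{equation}
This is infinite if one of the orbits is zero. Otherwise let $T=\min\{k\colon\xi_k>L\}$ and
$T'=\min\{l\colon\xi'_l>L\}$. The inequality $\phi(\xi_k)+\phi(L)>L$ is equivalent to $\xi_{k+2}>L$.
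Hence the pair $(T-2,T')$ satisfies the condition in \eqref{D}, and every such pair has $k\ge T-2$
and $l\ge T'-2$. It follows that
\begin{equation}\label{D3}
D_L=\begin{cases}
T+T'-2&\text{if }\phi(\xi_{T-2})+\phi(\xi'_{T'-2})>L,\\
T+T'&\text{if }\phi(\xi_{T-1})+\phi(\xi'_{T'-2})\le L\text{ and }\phi(\xi_{T-2})+\phi(\xi'_{T'-1})\le L,\\
T+T'-1&\text{otherwise.}
\end{cases}
\end{equation}

By Skorokhod's theorem the networks and the trees can be coupled so that the convergence in
$\LL$(a) holds in probability for every $k$. We can now state the main result.

\begin{theorem}\label{thm:main}
Suppose that Assumptions $\PA$, $\CO$ and $\LL$ hold, and let $\xi,\xi'$ be the orbits of
$\cT,\cT'$. Then, in every such coupling,
$$d_N(V,W)=D_{\log N}(\xi,\xi')\qquad\text{with high probability.}$$
In particular, the total variation distance between the laws of the two sides tends to zero.
\end{theorem}

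The theorem can be applied to each pair among finitely many random vertices, and so it also gives
the joint law of their distances. In the following corollaries we keep its assumptions. We
condition $d_N(V,W)$ on being finite, and $\xi,\xi'$ on being positive.

\begin{cor}\label{cor:linear}
Let $\phi(x)=\gamma x$. If $N\to\infty$ so that the fractional part of $\log\log N/\log\rho$
converges to $t$, then
$$d_N(V,W)-4\Big\lfloor\frac{\log\log N}{\log\rho}\Big\rfloor\ \Longrightarrow\
2+\min\Big\{k+l\colon(\xi_k\wedge\rho^t)+(\xi'_l\wedge\rho^t)>\frac{\rho^t}{\gamma}\Big\}.$$
There is no real sequence $(c_N)$ for which $d_N(V,W)-c_N$ converges in law along all integers $N$.
\end{cor}

\begin{cor}\label{cor:centre}
For general $\phi$ the sequence
$$d_N(V,W)-4\int_1^{\log N}\frac{dx}{x\log(\phi(x)/\psi(x))}$$
is tight. The sequence $d_N(V,W)-4\log\log N/\log\rho$ is tight if
\begin{equation}\label{test}
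\int_1^\infty\frac{\phi'(x)-\gamma}{x}\,dx<\infty,
\end{equation}
and tends to $-\infty$ in probability otherwise.
\end{cor}

We briefly describe the method. Lower bounds come from the truncated first moment method
of~\cite{DMM12}. Given a nondecreasing sequence $x=(x_k)_{k\ge0}$ of nonnegative thresholds, we set
\begin{equation}\label{mu}
\mu_0(u)=\frac1N,\qquad \bar\mu_k(u)=\one\{h(u)\le x_k\}\,\mu_k(u),\qquad
\mu_{k+1}(v)=\sum_{u=1}^N\bar\mu_k(u)\,p(u,v).
\end{equation}
By $\PA$, the number $\mu_k(u)$ bounds the expected number of self-avoiding paths
$V=v_0\lr\dots\lr v_k=u$ with $h(v_j)\le x_j$ for all $j<k$. Upper bounds come from climbing through
layers of increasing degree by means of young connecting vertices, as in \cite{DHH10,JK20}.

Three further ideas make the two bounds meet. First, the thresholds can follow an arbitrary
strictly increasing orbit. They remain effective even when placed a constant \emph{below} it, and
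this is what excludes atoms. Second, with such thresholds the first moment bound does not lose a
single step. Third, the vertices from which climbing fails are so rare that a typical vertex is far
from all of them. We therefore never have to condition the network on an explored neighbourhood.

\section{Examples}

We treat the two families of preferential attachment models discussed in~\cite{DMM12}. From now on
$c$ and $C$ are positive constants that may change from line to line, and $\asymp$ denotes
comparability up to such constants.

\begin{example}[Fixed outdegree]
Let $m\ge2$ and $-m<\delta<0$. Start with a graph on $\{1,2\}$ in which both degrees are at least
$m$. Each vertex $n\ge3$ places $m$ edges, one at a time. Given the past, the $j$th of them ends in
$u<n$ with probability $(\deg u+\delta)/c_{n,j}$, where $\deg u$ is the current degree. We allow the
variants (A), (B) and (D) of~\cite{GHHR22}. They differ in the probability of a self-loop, and in
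each of them $c_{n,j}$ is deterministic and equal to $(2m+\delta)n+O(1)$. The model of
\cite[Example~1]{DMM12} is, given $\cG_2$, variant~(A). The sequential model of~\cite{BBCS14} is
variant~(D). Here $\tau=3+\delta/m$, and we put $\gamma=m/(2m+\delta)$, so that $\rho=1/(\tau-2)$.

The \emph{P\'olya point tree} of~\cite{BBCS14} is the following branching tree. The root has a
standard exponential height. A particle of height $x$ has $m$ higher children, or $m-1$ if it is
lower than its parent. Their heights exceed $x$ by independent exponential variables of rate
$1-\gamma$. The heights of its lower children form a Poisson process on $(0,x)$ with intensity
$\gamma\Gamma e^{\gamma(x-z)}\,dz$. Here $\Gamma$ is an independent Gamma variable of unit scale. Its
shape is $m+\delta+1$ if the particle is higher than its parent, and $m+\delta$ otherwise.

\begin{prop}
These models satisfy $\PA$, $\CO$ and $\LL$ with $\phi(x)=\gamma x$ and the P\'olya point tree.
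Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:linear} apply, with
$$\xi_{i+2j}=\frac{Y_i}{\gamma(\tau-2)^{j}},\qquad
Y_i=\lim_{n\to\infty}(\tau-2)^{n}\log\#\cT_{2n+i+1}\in(0,\infty),\qquad i\in\{0,1\},\ j\in\Z.$$
\end{prop}

\begin{rem}
For variant (A), $\PA$ is verified in~\cite{DMM12}. To cover all three variants we give a short
proof, using the rising factorial martingales of M\'ori~\cite{Mor05}.
\end{rem}

\begin{proof}
Give the $j$th edge of vertex $n$ the number $m(n-1)+j$. For $t\ge t_u:=m(u\vee2)$ let $S_u(t)$ be
$\delta$ plus the degree of $u$ after edge $t$ has been placed. Then
$m+\delta\le S_u(t_u)\le C_1$ for a constant $C_1$. For $t\ge t_u$, edge $t+1$ ends in $u$ with
conditional probability $q_tS_u(t)$, where $q_t=\gamma/t+O(t^{-2})$ is deterministic. Put
$S_u(t)=C_1$ for $t<t_u$.

Fix distinct edge numbers $e_1,\dots,e_\ell$ and targets $u_1,\dots,u_\ell$ with $e_i>t_{u_i}$, no
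target occurring more than twice. Let $r_u(t)=\#\{i\colon u_i=u,\,e_i>t\}$, write
$S^{[r]}=S(S+1)\cdots(S+r-1)$, and set
$$\Pi_t=\one\{\text{edge $e_i$ ends in $u_i$ whenever }e_i\le t\}\prod_uS_u(t)^{[r_u(t)]}.$$
If $t+1$ is one of the $e_i$, the conditional mean of $\Pi_{t+1}$ is at most $q_t\Pi_t$, because
$S(S+1)^{[r-1]}=S^{[r]}$. Otherwise it is at most $\Pi_t(1+q_t\sum_{u\colon t_u\le t}r_u(t))$. So the
probability that every $e_i$ ends in $u_i$ is at most
$$(C_1+1)^\ell\prod_{i=1}^\ell\Big(q_{e_i-1}\prod_{t=t_{u_i}}^{e_i-1}(1+q_t)\Big)
\le\prod_{i=1}^\ell Ce_i^{\gamma-1}u_i^{-\gamma}.$$
Summing over the $m^\ell$ ways of numbering the edges of a path gives $\PA$. An edge between $1$ and
$2$ is absorbed into $\kappa$.

Since all degrees are at least $m$, we have $\deg u+\delta\ge cZ(u)$ after time $M$. Given the past,
each vertex in $(M,N]$ thus sends its first edge to $A$ and its second to $B$ with probability at
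least $cZ(A)Z(B)/N^2$. This gives $\CO$(a). Let $K_t=S_u(t)-S_u(t_u)$. Then
$$\sum_{j=0}^{K_t-1}\frac1{S_u(t_u)+j}-\sum_{i=t_u}^{t-1}q_i$$
is a martingale with variance at most $\sum_{j\ge0}(m+\delta+j)^{-2}$. At $t=mM$ it equals
$\log(1+K_t)-\gamma h(u)+O(1)$, and $Z(u)\ge K_{mM}$. This gives $\CO$(b).

The main theorem of Garavaglia, Hazra, van der Hofstad and Ray~\cite{GHHR22}, which extends
\cite{BBCS14}, states that these graphs, with vertex $u$ marked by $u/N$, converge locally in
probability to the P\'olya point tree. As the limiting law is deterministic, this gives $\LL$(a).
Given $\Gamma$, for $x\ge2$ the variable $X$ is Poisson with mean
$\nu=\Gamma(e^{\gamma(x-1)}-1)$. We have
$\E[(\log\frac{\nu}{1+X})^+\mid\Gamma]\le\E[\frac\nu{1+X}\mid\Gamma]\le1$ and
$\E|\log\Gamma|<\infty$, which gives $\LL$(b). Every particle has a higher child. Hence $\LL$(c)
holds and the tree is infinite. The formula for $\xi$ is Theorem~\ref{thm:tree}(b).
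\end{proof}
\end{example}

\begin{example}[Variable outdegree]
This model is due to Dereich and M\"orters~\cite{DM09}. Let $f\colon\{0,1,\dots\}\to(0,\infty)$ be
concave with $f(0)\le1$, $f(1)-f(0)<1$ and $\gamma=\lim f(k)/k>\frac12$. Start with one isolated
vertex. Given $\cG_n$, vertex $n+1$ is joined to each $u\le n$ independently with probability
$f(Z[u,n])/n$. Here $\tau=1+1/\gamma$. We interpolate $f$ linearly and put
\begin{equation}\label{phif}
F(t)=\int_0^t\frac{ds}{f(s)},\qquad\phi(x)=\log\frac{f(F^{-1}(x))}{f(0)}.
\end{equation}
Then $\phi'=f'\circ F^{-1}$, so $\phi$ is of the kind required in Section~2. If $f$ is affine, then
$\phi(x)=\gamma x$.

Let $(Z_t)_{t\ge0}$ be the pure birth process with $Z_0=0$ and rates $f(k)$. For $\sigma>0$ let
$Z^{[\sigma]}$ be this process conditioned to jump at time $\sigma$. That is, its law before
$\sigma$ is biased by $f(Z_\sigma)$, it jumps at $\sigma$, and it then continues with the usual
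rates. The \emph{idealized neighbourhood tree} of~\cite{DM13} is the following branching tree. The
root has a standard exponential height. A particle of height $x$ has higher children at $x+t$, where
$t$ runs through a Poisson process of intensity $e^{-t}\E f(Z_t)\,dt$. Independently it has lower
children at $x-t$, where $t<x$ runs through the jump times of $Z$. If the particle is higher than
its parent by $\sigma$, we use the jump times of $Z^{[\sigma]}$ other than $\sigma$ instead.

\begin{prop}
For every such $f$ the model satisfies $\PA$, $\CO$ and $\LL$ with $\phi$ from \eqref{phif} and the
idealized neighbourhood tree. Hence Theorem~\ref{thm:main} and Corollary~\ref{cor:centre} apply.
Condition \eqref{test} is equivalent to
$$\sum_{k\ge2}\frac{f(k+1)-f(k)-\gamma}{k\log k}<\infty .$$
\end{prop}

\begin{rem}
If $f(k+1)-f(k)=\gamma+1/\log\log k$ for large $k$, then $\phi(x)/x=\gamma+(1+o(1))/\log x$, and
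the distance is centred at
$$\frac{4\log\log N}{\log\rho}-\frac{4+o(1)}{\gamma(1-\gamma)(\log\rho)^2}\,\log\log\log N .$$
So the tightness result of~\cite{JK20} does not extend to all concave rules with the same centring.
\end{rem}

\begin{proof}
The processes $Z[u,\cdot\,]$ are independent. We have $f(k)=f(0)e^{\phi(F(k))}\asymp1+k$, and
$F_0(k)=\sum_{j<k}1/f(j)$ differs from $F(k)$ by at most $1/f(0)$. As in~\cite{DM09}, the processes
$F_0(Z[u,n])-\sum_{i=u}^{n-1}1/i$ and $F_0(Z_t)-t$ are martingales. Their variances are at most
$\sum_jf(j)^{-2}<\infty$. Since $\phi$ is Lipschitz,
\begin{equation}\label{logdeg}
\E\big|\log(1+Z[u,n])-\phi(\log(n/u))\big|\le C,\qquad\E\big|\log(1+Z_t)-\phi(t)\big|\le C .
\end{equation}
This gives $\CO$(b). Given the past, a vertex in $(M,N]$ is joined to each $u\le M$ independently
with probability at least $\gamma Z(u)/N$. This gives $\CO$(a).

For $a\in\{1,2\}$ the function $g(k)=\prod_{j<k}(1+a/f(j))$ satisfies $g(k)\asymp e^{aF(k)}$ and
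$$\E\big[g(Z[u,n+1])\,\big|\,Z[u,n]\big]=(1+a/n)\,g(Z[u,n]).$$
Hence $R_n=(u/n)\,e^{F(Z[u,n])}$ satisfies $R_u=1$ and $\E[R_n^a\mid Z[u,v]]\le CR_v^a$ for
$u\le v\le n$. Also $R_{n+1}\le CR_n$ and
$$f(Z[u,n])\le e^{\phi(\log(n/u))}(1+R_n).$$
For $u<v<w$ and $\kappa$ large we obtain $\P\{u\lr v\}\le p(u,v)$ and
$$\P\{v\lr u\lr w\}\le C\,\frac{e^{\phi(\log(v/u))}}{v}\,\frac{e^{\phi(\log(w/u))}}{w}\,
\E(1+R_{v-1})^2\le p(u,v)\,p(u,w).$$
Grouping the edges of a path by their older endpoint gives $\PA$.

By \eqref{logdeg} and Jensen's inequality, $\E f(Z_t)\ge ce^{\phi(t)}$, which gives $\LL$(c). The
variable $Z^{[\sigma]}_t-\one\{t\ge\sigma\}$ stochastically dominates $Z_t$. Indeed, for $t<\sigma$
its law is that of $Z_t$ biased by a nondecreasing function, and after $\sigma$ it jumps at rate
$f(k+1)\ge f(k)$. So $X$ dominates $Z_{x-1}$ for $x\geq1$, and \eqref{logdeg} gives $\LL$(b).

The convergence $\LL$(a) underlies~\cite{DM13}. As it is not stated there in this form, we give the
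argument. Explore the two neighbourhoods breadth first, revealing in each step all edges at one
vertex, and use induction on the number of steps. Condition on a revealed forest of fixed shape
whose heights converge to distinct positive limits. Let $\eps$ be so small that all its vertices
exceed $\eps N$. The processes $Z[u,\cdot\,]$ of unexplored vertices remain independent. Each is
conditioned not to jump at the explored vertices, except that a vertex discovered from a younger
vertex $w$ is conditioned to jump at $w$. For distinct revealed vertices $w,w'>u$, Assumption $\PA$
gives $\P\{u\lr w\}=O(N^{\bg-1})$. If $u\ge\eps N$, then moreover $\P\{u\lr w\}\asymp1/N$ and
$\P\{w\lr u\lr w'\}=O(N^{-2})$. For the next vertex $v$ this has the following consequences.
\begin{itemize}
\item A new edge joins $v$ to a revealed vertex with probability $O(1/N)$.
\item Conditioning on absent jumps changes the law of $Z[v,\cdot\,]$ by $o(1)$ in total variation.
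\item For undiscovered $u<v$, this conditioning changes $\P\{u\lr v\}$ by a factor $1+o(1)$ if
$u\ge\eps N$, and multiplies it by at most $2$ if $u<\eps N$.
\end{itemize}
For $u\ge\eps N$ the holding times of $t\mapsto Z[u,\lfloor ue^t\rfloor]$ converge to those of $Z$,
and $f(Z[u,n])$, $n\le N$, is bounded in $L^2$. Hence the new younger neighbours of $v$ converge to
the jump times of $Z$, or to those of $Z^{[\sigma]}$ other than $\sigma$. Independently, the new
older neighbours $u\ge\eps N$ are given by independent indicators with means
$(1+o(1))\,\E f(Z_{\log(v/u)})/v$. The expected number of neighbours $u<\eps N$ is
$O(\eps^{1-\bg})$. Letting $\eps\downarrow0$ gives the Poisson process in the definition of $\cT$.
This completes the induction.

Finally, the substitution $x=F(t)$ and the relation $f(t)F(t)\asymp t\log t$ for $t\geq2$ turn
\eqref{test} into the stated series.
\end{proof}
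\end{example}

\section{Proofs}

The slopes of $\phi$ lie in $[\gamma,\bg]$, and $\psi$ is convex with slopes in $[1-\bg,1-\gamma]$.
So $\Phi$ is concave with slopes in $[\rho,\bar\rho]$, where $\bar\rho=\bg/(1-\bg)$. For $y>0$,
$j\ge0$ and $1\le t\le\rho$ we have
\begin{equation}\label{bilip}
1+\frac{\rho-1}{\bar\rho-1}\,(t-1)\le\frac{\Phi^j(ty)}{\Phi^j(y)}\le t .
\end{equation}
The upper bound holds for all $t\ge1$, by concavity. For the lower bound, compare $\Phi^j$ with its
chord over $[y,\Phi(y)]$. We call an orbit $\zeta$ \emph{strict} if $\zeta_0<\zeta_1<\zeta_2$. By
\eqref{bilip} we then have $\inf_{k\ge0}\zeta_{k+1}/\zeta_k>1$.

\subsection{First moment estimates}

Since $\phi(y-z)\le\phi(y)-\gamma z$ for $z\le y$,
\begin{equation}\label{kernel}
p(u,v)\le\frac\kappa N\Big(e^{(1-\gamma)h(u)}e^{\phi(h(v))}
+\one\{h(v)\le h(u)\}\,e^{\phi(h(u))}e^{(1-\gamma)h(v)}\Big).
\end{equation}
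Let $\Lambda(x)=(1+x)e^{\phi(x)-\gamma x}$. This function is nondecreasing and
$\log\Lambda(x)=o(x)$. At most $Ne^{-i}$ vertices have height in $[i,i+1)$. Summing over $i$ gives,
for $x\ge0$ and with $h=h(u)$,
\begin{equation}\label{sums}
\begin{aligned}
&\frac1N\sum_{u}e^{2(1-\gamma)h}\le C,
&&\frac1N\sum_{u\colon h\le x}e^{\phi(h)+(1-\gamma)h}\le C\Lambda(x),\\
&\frac1N\sum_{u\colon h\le x}e^{2\phi(h)}\le Ce^{\phi(x)-\psi(x)},\qquad
&&\frac1N\sum_{u\colon h\ge x}e^{\phi(h)}\le Ce^{-\psi(x)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:exp}
There is $\theta\in(0,1)$ such that, for all $k$ and all random sets $A\subset[N]$ determined by the
network,
$$\P\{d_N(V,A)\le k\}\le C\,(\E\#A/N)^{\theta^k}.$$
\end{lemma}

\begin{proof}
Let $n(u)$ be the number of vertices within distance one of $u$. By \eqref{kernel} and \eqref{sums},
$\sum_vp(u,v)\le Ce^{\phi(h(u))}$. Applying $\PA$ to paths of length one and two gives
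$\E n(u)^2\le Ce^{2\bg h(u)}$. Thus $\frac1N\sum_u\E n(u)^q\le C$ for a fixed $q\in(1,1/\bg)$. By
H\"older's inequality, $\frac1N\E\sum_{u\in A}n(u)\le C(\E\#A/N)^\theta$ with $\theta=1-1/q$.
Iterate this bound $k$ times.
\end{proof}

Let $H_k^V$ be the largest height within distance $k$ of $V$. Applying Lemma~\ref{lem:exp} to the
vertices with height in a short interval shows that its limit $H_k$ has no atoms.

Next we bound the quantities \eqref{mu} by a two-term majorant, as in~\cite{DMM12}. Put $x_{-1}=0$,
$a_0=1$, $b_0=0$ and
$$a_{k+1}=C_0\big(\Lambda(x_k)a_k+b_k\big),\qquad
b_{k+1}=C_0\big(e^{\phi(x_k)-\psi(x_k)}a_k+\Lambda(x_k)b_k\big).$$
If $C_0\ge1$ is large enough, then for all $k\geq0$
\begin{gather}
N\mu_k(u)\le a_ke^{\phi(h(u))}+\one\{h(u)\le x_{k-1}\}\,b_ke^{(1-\gamma)h(u)},\label{maj}\\
\kappa\sum_u\bar\mu_k(u)e^{(1-\gamma)h(u)}\le a_{k+1},\qquad
\kappa\sum_u\bar\mu_k(u)e^{\phi(h(u))}\le b_{k+1}.\label{maj2}
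\end{gather}
Indeed, \eqref{maj} is clear for $k=0$. It implies \eqref{maj2} by \eqref{sums}, and \eqref{maj2}
implies \eqref{maj} for $k+1$ by \eqref{kernel}.

Define $s$ by $e^{(1-\bg)s}=16C_0^2$, and let $\lambda(y)=s(1+\log\Lambda(y))=o(y)$. We call the
thresholds $x$ a \emph{barrier from $k_0$} if
\begin{equation}\label{barrier}
x_{k+1}-x_k\ge\lambda(x_{k+1})\quad\text{and}\quad x_{k+2}\ge\Phi(x_k)+s\qquad\text{for all }k\ge k_0 .
\end{equation}
We say that a sequence $(H_j)$ \emph{crosses $x$ at time $k$} if $H_k>x_k$ and $H_j\le x_j$ for all
$j<k$.

\begin{lemma}\label{lem:barrier}
Let $x$ be a barrier from $k_0$. There is $B$, depending only on $k_0$ and $x_{k_0}$, such that for
all $k\geq0$
$$a_k\le B2^{-k}e^{\psi(x_k)},\qquad b_k\le B2^{-k}e^{\phi(x_{k-1})},$$
and each of $(H_j^V)$ and $(H_j)$ crosses $x$ at time $k$ with probability at most $B2^{-k}$. If
$k_0=0$, we may take $B=Ce^{-\psi(x_0)}$.
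\end{lemma}

\begin{proof}
Let $\alpha_k=a_ke^{-\psi(x_k)}$ and $\beta_k=b_ke^{-\phi(x_{k-1})}$. Then
\begin{align*}
\alpha_{k+1}&=C_0\big(\Lambda(x_k)e^{\psi(x_k)-\psi(x_{k+1})}\alpha_k
+e^{\phi(x_{k-1})-\psi(x_{k+1})}\beta_k\big),\\
\beta_{k+1}&=C_0\big(\alpha_k+\Lambda(x_k)e^{\phi(x_{k-1})-\phi(x_k)}\beta_k\big).
\end{align*}
Both $\phi$ and $\psi$ have slopes at least $1-\bg$, and $(1-\bg)s\ge1$. So for $k>k_0$, by
\eqref{barrier}, the three nonconstant coefficients in the brackets are at most $1/(16C_0^2)$. It
follows that
$$\alpha_{k+1}+\frac{\beta_{k+1}}{4C_0}\le\frac12\Big(\alpha_k+\frac{\beta_k}{4C_0}\Big).$$
For $k\le k_0+1$, the numbers $\alpha_k\le a_k$ and $\beta_k\le b_k$ are bounded in terms of $k_0$
and $x_{k_0}$. If $k_0=0$, the last display also holds for $k=0$, as $\beta_0=0$, and
$\alpha_0=e^{-\psi(x_0)}$. This proves the bounds on $a_k$ and $b_k$.

If $(H_j^V)$ crosses at time $k$, then a geodesic from $V$ with $h(v_j)\le x_j$ for $j<k$ ends at a
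vertex $v_k$ of height greater than $x_k$. By \eqref{maj} and \eqref{sums} this has probability at
most $\sum_{h(u)>x_k}\mu_k(u)\le C\alpha_k$. The bound passes to $\cT$ because the $H_j$ have no atoms.
\end{proof}

Our barriers come from strict orbits $\zeta$. Let $s_1=(s+1)/(\rho-1)$. For $y\ge s_1$ we have
\begin{equation}\label{slack}
\Phi(y-s_1)+s+1\le\Phi(y)-s_1 .
\end{equation}
As the ratios $\zeta_{k+1}/\zeta_k$ are bounded away from one, for every sufficiently large $k_0$
the sequence
\begin{equation}\label{std}
x_k=\zeta_{k\vee k_0}-s_1
\end{equation}
is a barrier from $k_0$. Since $\psi(\zeta_k)=\phi(\zeta_{k-2})$, Lemma~\ref{lem:barrier} gives
\begin{equation}\label{ab}
a_k\le B'2^{-k}e^{\phi(\zeta_{k-2})},\qquad b_k\le B'2^{-k}e^{\phi(\zeta_{k-1})},
\end{equation}
where $B'$ depends on $\zeta$ and $k_0$.

\subsection{Proof of Theorem~\ref{thm:tree}}

We say that a particle \emph{launches} $y\ge0$ if, for every $j\ge1$, it has a descendant of height
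at least $\Phi^j(y)$ exactly $2j$ generations later. Let $\cF_k$ be the $\sigma$-field generated by
$\cT_k$ with its heights and types.

\begin{lemma}\label{lem:launch}
There are constants $C_2$, $x_*$ and $c(t)>0$ such that, for a particle of height $x$ and any type,
\begin{itemize}
\item[(a)] if $0<t\le x$, it launches $x-t$ with probability at least $1-C_2/t$;
\item[(b)] if $t>0$ and $x\ge x_*$, it launches $x+t$ with probability at least $c(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
By $\LL$(c), given the children of the particle, the probability that no grandchild has height
greater than $y\ge0$ is at most
\begin{equation}\label{grand}
\exp\big(-cXe^{-\psi(y)}\big).
\end{equation}
Take $y=\Phi(x)-t$ with $0<t\le\Phi(x)$, so that $\psi(y)\le\phi(x)-(1-\bg)t$. By $\LL$(b) we have
$\log(1+X)\ge\phi(x)-(1-\bg)t/2$, except with probability $C/t$. In that case
$Xe^{-\psi(y)}\ge e^{(1-\bg)t/2}-1$. Hence some grandchild has height greater than $\Phi(x)-t$,
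except with probability $C/t$.

For (a) let $y_j=\Phi^j(x-t+t\rho^{-j/2})$. Then $y_0=x$ and
$\Phi(y_j)-y_{j+1}\ge ct\rho^{j/2}$. So a particle of height at least $y_j$ has a grandchild of
height at least $y_{j+1}$, except with probability $C\rho^{-j/2}/t$. Follow the highest grandchild
at each stage and sum over $j$.

For (b), note that $X\ge ce^{\phi(x)}$ with probability at least $\frac12$ if $x$ is large. Apply
\eqref{grand} with $y=\Phi(x+t)+2C_2$, for which $\psi(y)\le\phi(x)+t+2C_2$. With a probability
bounded below in terms of $t$ there is a grandchild higher than $y$. By (a) it launches $\Phi(x+t)$
with probability at least $\frac12$.
\end{proof}

\emph{Existence of the limits.}
For large $y$ take the orbit with $\zeta_0=y$ and $\zeta_1=\sqrt\rho\,y$. By \eqref{bilip} its
ratios are bounded away from one uniformly in $y$, so \eqref{std} is a barrier from $k_0=0$. By
Lemma~\ref{lem:barrier} it is crossed with a probability that vanishes as $y\to\infty$. Hence
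$\limsup_j\Phi^{-j}(H_{k+2j})$ is almost surely finite.

If $(H_k)$ is bounded, all limits are zero. So suppose that $H_k\to\infty$. Let $G_l$ be the height
of the highest particle in generation $l$, and let $X_l$ be the value of $X$ for this particle.
Apply Lemma~\ref{lem:launch}(a) and $\LL$(b) conditionally on $\cF_l$. By the Borel--Cantelli lemma,
almost surely for all large $l$,
$$H_{l+2j}\ge\Phi^j\big((G_l-l^2)^+\big)\ \text{ for all }j\ge0,\qquad\log(1+X_l)\ge\phi(G_l)-l^2 .$$
For large $k$ we have $H_k=G_l$ for some large $l\le k$. Therefore, for all large $k$,
\begin{equation}\label{BC}
H_{k+2j}\ge\Phi^j\big((H_k-k^2)^+\big)\ \text{ for all }j\ge0,\qquad
\log(1+X^*_k)\ge\phi(H_k)-k^2,
\end{equation}
where $X_k^*=\max_{l\le k}X_l$. The map $\Phi^{-n}$ is Lipschitz with constant $\rho^{-n}$. So the
first inequality, with $k=i+2n$, gives
$$\liminf_{j\to\infty}\Phi^{-j}(H_{i+2j})\ge\Phi^{-n}(H_{i+2n})-(i+2n)^2\rho^{-n}.$$
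Taking the upper limit in $n$ shows that $\xi_i$ exists. The relations
$\xi_i\le\xi_{i+1}$ and $\xi_{i+2}=\Phi(\xi_i)$ are immediate.
\medskip

\emph{Proof of} (a).
If $\cT$ is finite, then $\xi=0$. By $\LL$(c) and Lemma~\ref{lem:launch}(a), every particle has,
with probability at least some $c>0$, a child that launches $1$. Hence $\P\{\xi_0>0\mid\cF_k\}\ge c$
whenever generation $k$ is nonempty. The case $k=0$ and L\'evy's zero-one law give (a).
\medskip

\emph{Proof of} (b).
By \eqref{bilip}, $H_k/\xi_k\to1$ if $\xi$ is positive. So \eqref{BC} and $\#\cT_{k+1}\ge1+X_k^*$
give the lower bound. For the upper bound fix $\eps>0$. For every positive orbit $\xi$ there is a
strict orbit $\zeta$ with rational $\zeta_0,\zeta_1$ such that $\xi_i<\zeta_i\le(1+\eps)\xi_i$ for
$i=0,1$. By \eqref{bilip} it follows that, up to a null set, $\{\#\cT=\infty\}$ is covered by the
countably many events
\begin{equation}\label{cover}
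E(\zeta,k_0)=\big\{H_k<x_k\text{ and }\zeta_k\le(1+\eps)\xi_k\text{ for all }k\ge0\big\},
\end{equation}
where $x$ is a barrier of the form \eqref{std}. By \eqref{maj}, \eqref{sums} and \eqref{ab} we have
$\sum_u\mu_k(u)\le CB'2^{-k}e^{\phi(\zeta_{k-1})}$. By Fatou's lemma this bounds the expected size
of generation $k$ on $E(\zeta,k_0)$. Almost surely on this event, generation $k$ thus has at most
$e^{\phi(\zeta_{k-1})}$ particles for all large $k$. Letting $\eps\downarrow0$ gives (b).
\medskip

\emph{Proof of} (c).
We claim that, for $i\in\Z$ and $y>0$,
\begin{equation}\label{claim}
\P\{\xi_i=y,\ \xi_{i-1}<y\}=0 .
\end{equation}
This implies (c), because on $\{\xi_i=y\}$ either $\xi_{i-1}<y$, or $\xi_{i-1}=y$ and $\xi_{i-2}<y$.
To prove \eqref{claim} it suffices to show that $E=\{\xi_i=y,\ \xi_{i-1}<y'\}$ is a null event for
each $y'\in(\Phi^{-1}(y),y)$. Let $\zeta$ be the strict orbit with $\zeta_{i-1}=y'$ and $\zeta_i=y$.

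We first show that, almost surely on $E$,
\begin{equation}\label{below}
H_k\le\zeta_k-s_1\qquad\text{for all large }k .
\end{equation}
For $k\not\equiv i$ modulo $2$ this follows from $\xi_{i-1}<\zeta_{i-1}$. If it fails for infinitely
many $k\equiv i$, then for infinitely many such $k$ generation $k$ contains a particle higher than
$\zeta_k-s_1$. Given $\cF_k$, this particle launches $\zeta_k+1$ with probability at least
$c(s_1+1)$, by Lemma~\ref{lem:launch}(b). In that case $\xi_k>\zeta_k$, and so $\xi_i>y$. L\'evy's
zero-one law then forces $\xi_i>y$ almost surely, which is impossible on $E$. This proves
\eqref{below}.

It remains to show, for each large $k_0$ and the barrier \eqref{std}, that
$$E'=\{\xi_i=y,\ H_k\le x_k\text{ for all }k\geq0\}$$
is a null event. For large $J\equiv i$ let $\tilde\zeta$ be the orbit with
$\tilde\zeta_J=\zeta_J-1$ and $\tilde\zeta_{J+1}=\zeta_{J+1}$. Put $\tilde x_k=x_k$ for $k<J$ and
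$\tilde x_k=\tilde\zeta_k-s_1$ for $k\ge J$. Then $\tilde x$ is again a barrier from $k_0$. Indeed,
the first condition in \eqref{barrier} holds because
$1-1/\zeta_J\le\tilde\zeta_k/\zeta_k\le1$ for $k\ge J$. The second holds by \eqref{slack}, where the
spare unit is used at $k=J-2$.

If $(H_k)$ never crosses $\tilde x$, then $\xi_J\le\tilde\zeta_J<\zeta_J$, and so $\xi_i<y$. Hence
on $E'$ it crosses $\tilde x$ at some time $k\ge J$. Lemma~\ref{lem:barrier} gives
$\P(E')\le2B2^{-J}$, where $B$ does not depend on $J$. Letting $J\to\infty$ completes the proof.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma is the lower bound for deterministic orbits.

\begin{lemma}\label{lem:lower}
Let $x,x'$ be barriers of the form \eqref{std} for strict orbits $\zeta,\zeta'$. Then
$$\lim_{N\to\infty}\P\big\{d_N(V,W)<D_L(\zeta,\zeta'),\ H_k^V\le x_k\text{ and }H_k^W\le x'_k
\text{ for all }k\big\}=0 .$$
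\end{lemma}

\begin{proof}
We use primes for the quantities built from $x'$, and we let $T,T'$ be as in \eqref{D3} for
$\zeta,\zeta'$. Let $N$ be large and $0\le n<D_L(\zeta,\zeta')\le T+T'$. We can write $n=k+l$ with
$0\le k\le T$ and $0\le l\le T'-1$. On the event in question, a geodesic $v_0,\dots,v_n$ from $V$ to
$W$ satisfies $h(v_j)\le x_j$ and $h(v_{n-j})\le x'_j$ for all $j$. By $\PA$, \eqref{maj},
\eqref{maj2} and \eqref{ab}, the probability that such a path exists is at most
$$\sum_u\mu_k(u)\bar\mu'_l(u)\le\frac{a_kb'_{l+1}+b_ka'_{l+1}}N
\le\frac{C2^{-n}}N\Big(e^{\phi(\zeta_{k-2})+\phi(\zeta'_l)}+e^{\phi(\zeta_{k-1})+\phi(\zeta'_{l-1})}\Big),$$
where $C$ depends on the barriers. All four values of $\zeta,\zeta'$ on the right are at most $L$.
In each exponent the indices add up to $n-2<D_L(\zeta,\zeta')-2$. By \eqref{D} both exponents are
therefore at most $L$, and the bound is at most $2C2^{-n}$. For fixed $n$ it is $O(1/N)$. Summing
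over $n$ and using dominated convergence proves the lemma.
\end{proof}

For the upper bound we use the layers
$$\cL(y)=\big\{u\in[M]\colon\log(1+Z(u))\ge\phi(y)\big\}.$$
They decrease in $y$ and are determined by $\cG_M$. If $y\ge2$, every $u\in\cL(y)$ has
$Z(u)\ge\frac12e^{\phi(y)}$.

\begin{lemma}\label{lem:climb}
Let $\zeta$ be a positive orbit and $0<\eps<\frac12$. Let $F_{K,N}$ be the event that
$d_N(V,\cL(\zeta_K))\le K$ and that, for some $j\ge0$,
$$d_N\big(V,\cL((1-\eps)(\zeta_{K+2j}\wedge L))\big)>K+2j .$$
Then $\lim_{K\to\infty}\limsup_{N\to\infty}\P(F_{K,N})=0$.
\end{lemma}

\begin{proof}
Constants may depend on $\eps$ and $\zeta$. Let $K$ be large, let $y=\zeta_K\ge c\rho^{K/2}$, and
let $N$ be so large that $(1-\eps)L>y$. Put
$$z_j=\Phi^j\big(y(1-\eps+\eps\rho^{-j/2})\big)\wedge(1-\eps)L .$$
This sequence is nondecreasing, $z_0=y$, and $z_j\ge(1-\eps)(\zeta_{K+2j}\wedge L)$. Let $J$ be the
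first index with $z_J=(1-\eps)L$. For $j<J$ we have $\Phi(z_j)-z_{j+1}\ge cy\rho^{j/2}$ and
$L-z_{j+1}\ge\eps z_j\ge cy\rho^j$. So, for a small constant $c_1>0$, the numbers
$t_j=c_1y\rho^{j/2}$ satisfy
\begin{equation}\label{tj}
\psi(z_{j+1})+2t_j\le\phi(z_j),\qquad z_{j+1}+t_j\le L .
\end{equation}
At least $\frac12Ne^{-z_{j+1}-t_j}$ vertices have height at least $z_{j+1}+t_j$, and they all lie in
$[M]$. By $\CO$(b), each of them lies outside $\cL(z_{j+1})$ with probability at most $C/t_j$. Let
$Q_j$ be the event that at least half of them lie in $\cL(z_{j+1})$. It is determined by $\cG_M$,
and $\P(Q_j^c)\le C/t_j$ by Markov's inequality. On $Q_j$ we have
$$Z(\cL(z_{j+1}))\ge\tfrac18Ne^{-\psi(z_{j+1})-t_j}.$$
On $Q_j$ let $A_j$ be the set of $u\in\cL(z_j)$ with $d_N(u,\cL(z_{j+1}))>2$, and let
$A_j=\emptyset$ otherwise. By $\CO$(a) and \eqref{tj}, $\E\#A_j\le N\exp(-ce^{t_j})$.

If $F_{K,N}$ and all $Q_j$ occur, then $d_N(V,A_j)\le K+2j$ for some $j<J$. Lemma~\ref{lem:exp} gives
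$$\P(F_{K,N})\le C\sum_{j\ge0}\Big(\frac1{t_j}+\exp\big(-c\,\theta^{K+2j}e^{t_j}\big)\Big).$$
As $t_j\ge c\rho^{(K+j)/2}$, the right-hand side tends to zero as $K\to\infty$.
\end{proof}

We now prove the theorem. If $\cT$ is finite, then the component of $V$ is eventually a copy of
$\cT$ with high probability. A component of size at most $R$ contains $W$ with probability at most
$R/N$. So on this event $d_N(V,W)=\infty=D_L$ with high probability, and likewise if $\cT'$ is
finite. From now on we work on the event $S$ that both trees are infinite.

Let $D_L^t$ be defined as in \eqref{D}, with ``$>L$'' replaced by ``$>(1+t)L$''. Fix $\eps>0$ small;
in particular $\eps<\frac17$ and $4\eps<(2\gamma-1)\wedge\frac{1-\bg}2$. Since $\phi(L)\le\bg L$,
\begin{equation}\label{high}
\phi(\xi_k\wedge L)+\phi(\xi'_l\wedge L)\ge(1-4\eps)L\quad\text{implies}\quad\xi_k\wedge\xi'_l\ge cL,
\end{equation}
with $c$ independent of $\eps$. Also $2\phi(L)>(1+4\eps)L$. So on $S$ the numbers
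$D_L^{-\eps}\le D_L\le D_L^{4\eps}$, evaluated at $(\xi,\xi')$, are finite.
\medskip

\emph{Step 1: On $S$, we have $d_N(V,W)\ge D_L^{-\eps}$ with high probability.}
It suffices to prove this on the intersection $E$ of an event \eqref{cover} for $\cT$ with one for
$\cT'$, as countably many such intersections cover $S$. Fix $K$. By the coupling, the probability
that $E$ occurs and $(H_k^V)$ crosses $x$ by time $K$ tends to zero. By Lemma~\ref{lem:barrier}, a
later crossing has probability at most $B2^{-K}$. As $K$ is arbitrary, on $E$ with high probability
$(H^V_k)$ never crosses $x$, and likewise $(H_k^W)$ never crosses $x'$. Lemma~\ref{lem:lower} then
gives $d_N(V,W)\ge D_L(\zeta,\zeta')$ with high probability on $E$.

For large $N$, the minimum defining $D_L(\zeta,\zeta')$ is attained at nonnegative $k,l$. On $E$ we
have $\phi(\zeta_k\wedge L)\le(1+\eps)\phi(\xi_k\wedge L)$, and similarly for $\zeta'_l$. Hence
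$D_L(\zeta,\zeta')\ge D_L^{-\eps}(\xi,\xi')$.
\medskip

\emph{Step 2: On $S$, we have $d_N(V,W)\le D_L^{4\eps}$ with high probability.}
Again by a countable covering, we may work on an event where
$$(1-\eps)\xi_i\le\zeta_i<\xi_i,\qquad(1-\eps)\xi'_i\le\zeta'_i<\xi'_i\qquad\text{for }i=0,1,$$
for two fixed orbits $\zeta,\zeta'$. Then $\zeta_k\ge(1-\eps)\xi_k$ for all $k\ge0$, and
$\liminf_k\rho^{-k/2}(H_k-\zeta_k)>0$. By \eqref{BC}, $\log(1+X_K^*)\ge\phi(\zeta_K)$ for all large $K$.

Consider a particle of $\cT_K$ with $X\geq1$. With high probability its children with heights
between $1$ and its own height correspond to younger neighbours, in $[M]$, of the corresponding
vertex $u$. Then $Z(u)\ge X$. Thus $d_N(V,\cL(\zeta_K))\le K$, up to an event whose probability
vanishes as first $N\to\infty$ and then $K\to\infty$. We apply Lemma~\ref{lem:climb} with $K$ and
$K+1$, to both $V$ and $W$. Up to another such event we get, for all $k,l\ge K$,
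$$d_N(V,\cL(y_k))\le k,\qquad d_N(W,\cL(y'_l))\le l,$$
where $y_k=(1-\eps)^2(\xi_k\wedge L)$ and $y'_l=(1-\eps)^2(\xi'_l\wedge L)$.

Let $(k,l)$ attain the minimum defining $D_L^{4\eps}$. By \eqref{high}, $k,l\ge K$ with high
probability. By concavity,
$$\phi(y_k)+\phi(y'_l)\ge(1-\eps)^2(1+4\eps)L\ge(1+\eps)L .$$
So all $u\in\cL(y_k)$ and $u'\in\cL(y'_l)$ satisfy $(Z(u)\wedge N)(Z(u')\wedge N)\ge N^{1+\eps}/4$.
By $\CO$(a), \emph{all} pairs of vertices with this property are within distance two, except with
probability $N^2\exp(-cN^\eps)$. Hence $d_N(V,W)\le k+l+2=D_L^{4\eps}$.
\medskip

\emph{Step 3: We have
$\lim_{\eps\downarrow0}\limsup_{L\to\infty}\P(S\cap\{D_L^{-\eps}\ne D_L^{4\eps}\})=0$.}
If the two values differ, then there are $k,l$ with
$$\big|\phi(\xi_k\wedge L)+\phi(\xi'_l\wedge L)-L\big|\le4\eps L .$$
By \eqref{high} both $\xi_k$ and $\xi'_l$ are at least $cL$. Since $2\phi(L)>(1+4\eps)L$, one of
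them is smaller than $L$. By symmetry we may assume that this is $\xi_k$. We condition on $\xi'$.
The numbers $\xi'_l\wedge L$ with $\xi'_l\ge cL$ take at most $C$ values. So $\xi_k$ lies in one of
at most $C$ intervals $[a,(1+C\eps)a]$ with $a\ge cL$, and these depend only on $\xi'$.

Suppose that $1/R\le\xi_0\le\xi_1\le R$. For large $L$ we then have $k=i+2j$ with $i\in\{0,1\}$ and
$j\ge0$. By \eqref{bilip},
$$\xi_i\in\big[\Phi^{-j}(a),(1+C\eps)\Phi^{-j}(a)\big].$$
The left endpoints decrease at least geometrically in $j$. So the number of these intervals that
meet $[1/R,R]$ is bounded in terms of $R$ alone, and each of them has length at most $CR\eps$. By
Theorem~\ref{thm:tree}(c), the distribution functions of $\xi_0$ and $\xi_1$ are uniformly
continuous on compact subsets of $(0,\infty)$. Let first $\eps\downarrow0$ and then $R\to\infty$.
\medskip

Steps 1--3 together prove Theorem~\ref{thm:main}.\qed

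\subsection{Proofs of the corollaries}

As $\P(S)>0$, Theorem~\ref{thm:main} remains valid under the conditioning used in the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Here $\xi_{k+2}=\rho\xi_k$, so that $D_{\rho L}=D_L+4$. Fix $L$. By Theorem~\ref{thm:tree}(c),
independence and $2\gamma>1$, almost surely no pair $(k,l)$ gives equality in the condition in
\eqref{D}. Hence $D$ is almost surely constant near $L$, and $L\mapsto D_L$ is continuous in law.
With Theorem~\ref{thm:main} this gives the first statement.

Every $t\in[0,1]$ is a limit point of the fractional parts. If $d_N(V,W)-c_N$ converged in law, the
laws of $D_{\rho^t}$, $t\in[0,1]$, would therefore be translates of each other. They live on the
integers and depend continuously on $t$, so they would all coincide. This contradicts
$D_\rho=D_1+4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:centre}]
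Let $y_j=\Phi^j(1)$ and $J(L)=\min\{j\colon y_j>L\}$. If $y_{-i}\le\xi_0\le y_i$, then
$|T-2J(L)|\le2i+1$. By \eqref{D3}, the family $D_L-4J(L)$ is therefore tight.

The function $r=\phi/\psi$ is nonincreasing with values in $[\rho,\bar\rho]$. From
$\psi(y_{j+1})=\phi(y_j)$ and the monotonicity of $\phi(x)/x$ we get
$r(y_{j+1})\le y_{j+1}/y_j\le r(y_j)$. Hence
$$\Big|\int_{y_j}^{y_{j+1}}\frac{dx}{x\log r(x)}-1\Big|
\le\log\bar\rho\,\Big(\frac1{\log r(y_{j+1})}-\frac1{\log r(y_j)}\Big).$$
The right-hand side telescopes. So $J(L)=\int_1^Ldx/(x\log r(x))+O(1)$, which gives the first
statement. Finally,
$$\frac{\log L}{\log\rho}-\int_1^L\frac{dx}{x\log r(x)}\asymp\int_1^L\frac{\phi(x)-\gamma x}{x^2}\,dx .$$
By Fubini's theorem the last integral stays bounded if \eqref{test} holds, and it increases to
infinity otherwise.
\end{proof}

\end{document}
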